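\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{The sharp flatness threshold for uniform rectifiability of the ADR boundary of a uniform or inner uniform domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$ be a uniform or inner uniform domain, with cigar constant $M$ and length constant $L$, whose boundary $E$ is Ahlfors--David regular of dimension $n-1$. We show that if $E$ satisfies the Weak Geometric Lemma for a single $\eps\le c_n(M^{n-1}\log L)^{-1/2}$, then $E$ is uniformly rectifiable. This threshold does not involve the regularity constant of $E$, and for all large $M$ and $L$ it is optimal up to the value of $c_n$. For John domains even the full Weak Geometric Lemma is insufficient. The main estimate needs no regularity of the boundary.
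\end{abstract}

\section{Introduction}

Pathak \cite{Pa26} recently answered a question of David and Mayboroda \cite[Remark 6.10]{DM22}: if the boundary of a uniform domain is Ahlfors--David regular (ADR) of codimension one and satisfies the Weak Geometric Lemma (WGL), then it satisfies the Bilateral Weak Geometric Lemma (BWGL). Here we determine how much flatness is needed for this conclusion, and we weaken the connectivity hypothesis.

We assume only that two points are joined by a uniform curve \emph{when the segment between them lies in $\Omega$}. The curves have a cigar constant $M\ge3$ and a length constant $L\ge3$; see Definition~\ref{d:unif}. All uniform and inner uniform domains qualify. Throughout, $n\ge2$ and
\[
d=n-1,\qquad \Lambda=M^{n-1}\log L .
\]

\begin{theorem}\label{t:main}
There is $c_0=c_0(n)>0$ with the following property. Let $\Omega\subset\R^n$ be an open set which is $(M,L)$-uniform along segments and has ADR boundary $E$, and put $\sigma=\mathcal H^d|_E$. Fix any $0<\eps\le c_0\Lambda^{-1/2}$. The following are equivalent.
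\begin{enumerate}
\item[(a)] The set $\{(x,t):\beta_E(x,t)>\eps\}$ is a Carleson set.
\item[(b)] There is $K\geq1$ such that, for all $x_0\in E$ and $0<r<R<\diam E$,
\begin{equation}\label{e:mean}
\sigma\Big\{x\in E\cap B(x_0,R):\int_r^R\beta_E(x,t)^2\frac{dt}t\le\eps^2\log\frac Rr+K\Big\}\ge\frac{R^d}K .
\end{equation}
\item[(c)] $E$ has big pieces of Lipschitz graphs.
\item[(d)] $E$ satisfies the BWGL, that is, $E$ is uniformly rectifiable.
\end{enumerate}
If $\Omega$ is $(M,L)$-uniform, these conditions also imply that $\Omega$ has exterior corkscrews.
\end{theorem}

The threshold is sharp, including the logarithm, and the bound on the length of the curves cannot be dropped.

\begin{theorem}\label{t:sharp}
There is $C_0=C_0(n)$ such that the following hold.
\begin{enumerate}
\item[(i)] For all $M,L\ge C_0$ there is a compact ADR set $E\subset\R^n$ failing the BWGL, such that $\R^n\setminus E$ is $(M,L)$-uniform and $\beta_E(x,t)\le C_0\Lambda^{-1/2}$ for all $x\in E$ and $t>0$.
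\item[(ii)] There is a compact ADR set $E\subset\R^n$ satisfying the WGL and failing the BWGL, such that $\R^n\setminus E$ is a John domain with $M=C_0$.
\end{enumerate}
\end{theorem}

The closest earlier work is \cite{Pa26}. There one shows, ball by ball, that small $\beta_E$ forces small $b\beta_E$: if both sides of a flat piece of $E$ lie in $\Omega$, then Harnack chains cut so many holes in it that the lower ADR bound fails. We keep the idea that crossing curves produce holes. The argument of \cite{Pa26} uses one plane for all the generations of holes, so the flatness it needs depends on the ADR constant and is exponentially small in a power of $M$. For inner uniform domains the ball-by-ball implication is false, as the tip of the slit in a slit disc shows.

Azzam, Hofmann, Martell, Nystr\"om and Toro \cite{AHMNT17} proved that uniform domains with uniformly rectifiable boundary have exterior corkscrews; see \cite{ABHM17} for a qualitative version. David and Semmes proved that the WGL together with big projections gives big pieces of Lipschitz graphs \cite{DS93b}, and that the WGL alone does not give rectifiability \cite[Section 20]{DS91}. Our threshold balances two known effects. Flatness $\eps$ can raise the dimension of a set above $d$ by at most $C\eps^2$ (Mattila and Vuorinen \cite{MV90}; see \cite{GJM12} for averaged conditions in the plane), while porosity at many scales lowers dimension \cite{KR97}. Theorem~\ref{t:count} below combines the two in one inequality.

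We now give the definitions. Balls are open, $E=\partial\Omega$, and $\delta(z)=\dist(z,E)$.

\begin{definition}[ADR sets and Carleson sets]
A closed set $E$ is ADR with constant $A$ if $A^{-1}r^d\le\sigma(B(x,r))\le Ar^d$ for $x\in E$ and $0<r<\diam E$. A set $\mathcal B\subset E\times(0,\infty)$ is a Carleson set if $r^{-d}\int_0^r\int_{B(x,r)}\chi_{\mathcal B}\,d\sigma\,\frac{dt}t$ is bounded over the same $x$ and $r$.
\end{definition}

\begin{definition}[Uniformity]\label{d:unif}
An \emph{$(M,L)$-curve} from $X$ to $Y$ is a rectifiable curve $\gamma\subset\Omega$ with these endpoints such that
\[
l_\gamma(X,Y)\le L|X-Y|,\qquad \min\{l_\gamma(X,z),l_\gamma(z,Y)\}\le M\delta(z)\quad(z\in\gamma),
\]
where $l_\gamma$ is length along $\gamma$. The open set $\Omega$
\begin{itemize}
\item is \emph{$(M,L)$-uniform} if any two of its points are joined by an $(M,L)$-curve;
\item has \emph{$M$-corkscrews} if for $x\in E$ and $0<r<\diam E$ some $z\in\Omega\cap B(x,r)$ has $\delta(z)\ge r/(8M)$;
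\item is \emph{$(M,L)$-uniform along segments} if it has $M$-corkscrews, and $X,Y$ are joined by an $(M,L)$-curve whenever $[X,Y]\subset\Omega$.
\end{itemize}
\emph{Inner uniform} domains are defined like uniform ones, with $|X-Y|$ replaced by the infimum of the lengths of curves from $X$ to $Y$ in $\Omega$. \emph{John} domains are those obtained by omitting the length bound ($L=\infty$).
\end{definition}

Uniformity for some $M,L$ is equivalent to the corkscrew and Harnack chain conditions used in \cite{DM22,Pa26}; see \cite{AHMNT17}. Uniform and inner uniform domains are uniform along segments with the same constants. To find the corkscrew point, join a point of $\Omega\cap B(x,r/8)$ to a point of $\Omega\setminus B(x,r/2)$, and take $z$ on the curve with $|z-x|=r/4$.

\begin{definition}[Beta numbers, WGL and BWGL]
For a closed set $F$, $x\in F$ and $t>0$, let
\begin{align*}
\beta_F(x,t)&=\frac1t\inf_P\sup_{y\in F\cap B(x,t)}\dist(y,P),\\
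b\beta_F(x,t)&=\frac1t\inf_P\Big(\sup_{y\in F\cap B(x,t)}\dist(y,P)+\sup_{y\in P\cap B(x,t)}\dist(y,F)\Big),
\end{align*}
where $P$ runs over affine hyperplanes. An ADR set $E$ satisfies the WGL if $\{\beta_E>\eps\}$ is a Carleson set for every $\eps>0$. It satisfies the BWGL if the same holds for $b\beta_E$.
\end{definition}

We often use that $\beta_F\le1$, and that $t\beta_F(x,t)\le s\beta_E(y,s)$ when $F\subset E$ and $B(x,t)\subset B(y,s)$.

\begin{definition}[Big pieces]
An ADR set $E$ has \emph{big pieces of Lipschitz graphs} if there is $K$ such that, for $x\in E$ and $0<r<\diam E$, some rotated $K$-Lipschitz graph $G$ has $\sigma(G\cap B(x,r))\ge r^d/K$. It is \emph{uniformly rectifiable} if this holds with $K$-Lipschitz images of a $d$-dimensional ball of radius $r$ in place of graphs.
\end{definition}

Two results are quoted in the proof of Theorem~\ref{t:main}. The first is the theorem of David and Semmes \cite{DS93} that an ADR set is uniformly rectifiable if and only if it satisfies the BWGL. The second is Orponen's theorem \cite{Or21}: an ADR set $E$ has big pieces of Lipschitz graphs if there is $\zeta>0$ such that, for all $x\in E$ and $0<r<\diam E$, some unit vector $\nu$ satisfies
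\begin{equation}\label{e:pbp}
\mathcal H^d\big(\pi_{e^\perp}(E\cap B(x,r))\big)\ge\zeta r^d\quad\text{for all unit vectors $e$ with }|e-\nu|<\zeta .
\end{equation}
Here $\pi_{e^\perp}$ is the orthogonal projection onto $e^\perp$.

\medskip
\noindent\textbf{Notation:} The constants $c,C>0$ depend only on $n$. In particular they never depend on $A$, $M$ or $L$. A set is $r$-separated if distinct points are at distance at least $r$. We put $\Rad=\{10^j:j\in\mathbb Z\}$ and $\tau=10^{-4}$. A family of pairs $(y,s)\in\R^n\times\Rad$ is \emph{separated} if, for each $s$, the points paired with $s$ are $s$-separated.

\section{Outline of the argument}

Given $x\in E$, $t>0$ and a unit vector $\nu$, let
\[
B^\pm=B(x\pm t\nu/2,\ t/10).
\]
We call $(x,t)$ a \emph{wall} if, for some $\nu$, we have $B^+\subset\Omega$ and no $(M,L)$-curve joins a point of $B^+$ to a point of $B^-$. If $\Omega$ is uniform along segments, then at a wall $E$ meets every segment from $B^+$ to $B^-$, and so has large projections. Thus it is enough to find, in every ball centered on $E$, a wall of comparable radius. The following estimate provides it. It assumes no regularity of $E$ and no connectivity of $\Omega$.

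\begin{theorem}\label{t:count}
Let $\Omega\subset\R^n$ be an open set with $M$-corkscrews. Let $x_0\in E$, $0<R<\diam E$ and $r=10^{-k}R$, where $k\ge1$ is an integer. For $x\in E$, let $N(x)$ be the number of $t\in\{R,R/10,\dots,10r\}$ for which there is no wall $(y,t)$ with $|y-x|\le2t$. Then every $r$-separated set $Y\subset E\cap B(x_0,R)$ satisfies
\[
\sum_{x\in Y}\exp\Big(\frac{c\,N(x)}{\Lambda}-C\int_r^R\beta_E(x,t)^2\frac{dt}t\Big)\le C\Big(\frac Rr\Big)^d .
\]
\end{theorem}

We first consider finite sets $F\subset E$ on which the sum of $\beta_F^2$ over all scales is small. The holes of such a set have bounded total area (Lemma~\ref{l:pack}). A curve that passes from one side of $F$ to the other must come near a hole (Lemma~\ref{l:cross}). A hole of radius $s$ can serve only points within distance about $Ms$, and effectively only $\log L$ scales. This is where $\Lambda$ arises (Lemma~\ref{l:nonwall}). A stopping time argument then removes the smallness assumption.

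For Theorem~\ref{t:sharp} we take a snowflake with angle $\theta$ and cut holes of relative size $1/M$ in it, once in every $\log L$ scales. The snowflake gains about $\theta^2$ in dimension, and the holes cost about $1/\Lambda$.

\section{Proofs of Theorems \ref{t:count} and \ref{t:main}}

Let $F$ be a finite set and $(y,s)\in F\times\Rad$. A unit vector $\nu$ is a \emph{normal} at $(y,s)$ if, with $P=y+\nu^\perp$, every point of $F\cap B(y,s)$ is within $\tau s$ of $P$, and every point of $P\cap B(y,s)$ is within $\tau s$ of $F$. If there is no normal, we call $(y,s)$ a \emph{hole} of $F$. In particular, $(y,s)$ is a hole if $F\cap B(y,s)=\{y\}$.

Suppose that $\nu$ is a normal at $(y,s)$, that $s/10\le u\le s$, and that a unit vector $\nu'$ satisfies $|(p-y)\cdot\nu'|\le h$ for all $p\in F\cap B(y,u)$. Then
\begin{equation}\label{e:angle}
\min_\pm|\nu\pm\nu'|\le 3(h+\tau s)/u .
\end{equation}
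Indeed, for each unit vector $e\perp\nu$, the point $y+ue/2$ is within $\tau s$ of $F\cap B(y,u)$, so $|e\cdot\nu'|\le2(h+\tau s)/u$.

Call $F$ \emph{tame} if $\sum_{s\in\Rad}\beta_F(x,s)^2\le\eta$ for all $x\in F$, where $\eta=\eta(n)>0$ is fixed in the next proof. Subsets of tame sets are tame.

\begin{lemma}\label{l:pack}
Let $F$ be a finite tame set with $\diam F\le R$.
\begin{enumerate}
\item[(a)] If $\mathcal G$ is a separated family of holes of $F$ with radii at most $R$, then $\sum_{(y,s)\in\mathcal G}s^d\le CR^d$.
\item[(b)] We have $\sum_{x\in F}r_x^d\le CR^d$ for any radii $r_x\in\Rad\cap(0,R]$ such that
\begin{equation}\label{e:sep}
|x-x'|\ge\tfrac13\max(r_x,r_{x'})\quad\text{for distinct }x,x'\in F.
\end{equation}
\end{enumerate}
\end{lemma}

Estimates of this type are known. Part (a) is close to the traveling salesman theorems of \cite{AS18,Hy20}, which rest on the parametrizations of \cite{DT12}, and part (b) is close to the discrete Reifenberg theorem of \cite{NV17}. We give a direct proof of the form we need.

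\begin{proof}
Part (b) follows from (a), because each $(x,r_x/10)$ is a hole. To prove (a), we cover $F$ by a weighted family of bump functions, refine the cover from one scale to the next without increasing its total weight, and discard some weight at each hole.

Let $\kappa\in\Rad$ with $\kappa\le10^{-6}$ be a small constant, to be chosen in terms of $n$. Until then, $c$ and $C$ do not depend on $\kappa$. Fix a smooth, radially nonincreasing probability density $\psi$ on $\R^d$ which is positive exactly on $B(0,1/2)$. Write $\psi_t=t^{-d}\psi(\cdot/t)$, and similarly for other functions. Let
\[
\varphi=\psi*\psi_\kappa*\psi_{\kappa^2}*\cdots,\qquad\text{so that}\qquad\varphi_t=\psi_t*\varphi_{\kappa t}.
\]
The function $\varphi$ is radially nonincreasing, since convolution preserves this property. It is the convolution of $\psi$ with a probability measure supported in $B(0,\kappa)$. Hence it vanishes outside $B(0,1)$, it is at least $c$ on $B(0,1/4)$, $\|\varphi\|_{C^2}\le C$, and $|\varphi-\psi|\le C\kappa$. We extend $\varphi_t$ and $\psi_t$ to radial functions on $\R^n$ with the same profiles. The $C^2$ bound and $\nabla\varphi(0)=0$ give
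\begin{equation}\label{e:quad}
|\varphi(u)-\varphi(v)|\le C\big||u|^2-|v|^2\big| .
\end{equation}

After splitting $\mathcal G$ into $\log_{10}(1/\kappa)$ families, we may assume that its radii are among $s_j=\kappa^js_0$, $j\ge0$, where $s_0\in\Rad\cap(\kappa R,R]$. Let $\mathcal G_j$ consist of its pairs of radius $s_j$, and put $t_j=\tau s_j/(10\kappa)\in\Rad$. We construct finite measures $\lambda_j$ on $\R^n$ such that
\begin{gather}
\int\varphi_{t_j}(x-w)\,d\lambda_j(w)\ge1-C_\kappa\sum_{0\le i<j}\beta_F(x,10t_i)^2\quad(x\in F),\label{e:cover}\\
\lambda_0(\R^n)\le C_\kappa R^d,\qquad \lambda_{j+1}(\R^n)\le\lambda_j(\R^n)-c\,s_j^d\,\#\mathcal G_j .\label{e:drop}
\end{gather}
Summing \eqref{e:drop} proves (a). We choose $\eta$ after $\kappa$, so small that $10\sqrt\eta\le\kappa$ and the right side of \eqref{e:cover} is at least $1/2$.

For a cube $I\subset\R^n$ of side $t$, let $m_I$ be $Ct^{-1}$ times Lebesgue measure on the $2t$-neighborhood of $I$. If $C$ is large, then $\int\varphi_t(x-w)\,dm_I(w)\ge1$ whenever $\dist(x,I)\le t$. The mass of $m_I$ is a dimensional multiple of $t^d$. Let $\lambda_0$ be the sum of the $m_I$ over the cubes of a grid of side $t_0$ that meet $F$. There are at most $C$ such cubes. Now suppose that $\lambda_j$ is given, and write $t=t_j$, $t'=\kappa t$ and $s=s_j=10t'/\tau$.

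\emph{Trimming.} Partition $\R^n$ into a grid of cubes $I$ of side $t$. Whenever $\lambda_j(I)>m_I(\R^n)$, replace $\lambda_j|_I$ by $m_I$. Then remove all mass at distance at least $t$ from $F$. The resulting measure $\lambda$ has mass at most that of $\lambda_j$, it still satisfies \eqref{e:cover}, and
\begin{equation}\label{e:local}
\lambda(B(x,t))\le Ct^d\quad(x\in\R^n).
\end{equation}

\emph{Spreading.} If $\dist(w,F)<t$, choose a hyperplane $P_w$ that minimizes the largest distance from the points of $F\cap B(w,2t)$. We let the choice depend only on this finite set, so it is measurable in $w$. For $x\in F\cap B(w,t)$ and $p\in F\cap B(w,2t)$,
\begin{equation}\label{e:plane}
\dist(p,P_w)\le10t\,\beta_F(x,10t)\le t'.
\end{equation}
Let $\pi_w$ be the orthogonal projection onto $P_w$. Let $q_w$ be the probability measure on $P_w$ with density $\psi_t(z-\pi_ww)$, and put $\lambda'=\int q_w\,d\lambda(w)$. This measure has the same mass as $\lambda$. For $x\in F\cap B(w,t)$, the monotonicity of $\varphi$ and the convolution identity give
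\begin{align*}
\varphi_t(x-w)\le\varphi_t(\pi_wx-\pi_ww)&=\int\varphi_{t'}(\pi_wx-z)\,dq_w(z)\\
&\le\int\varphi_{t'}(x-z)\,dq_w(z)+C\kappa^{-d-2}t^{-d}\beta_F(x,10t)^2 .
\end{align*}
The last step uses \eqref{e:quad}, \eqref{e:plane}, and the identity $|x-z|^2=|\pi_wx-z|^2+\dist(x,P_w)^2$ for $z\in P_w$. Integrating over $w\in B(x,t)$ and using \eqref{e:local}, we see that $\lambda'$ satisfies \eqref{e:cover} for $j+1$.

\emph{Discarding.} Let $\lambda_{j+1}$ be the restriction of $\lambda'$ to $\{z:\dist(z,F)<t'\}$. This does not affect \eqref{e:cover}. Fix $(y,s)\in\mathcal G_j$ and $w\in B(y,t)$, and let $P$ be the hyperplane through $y$ parallel to $P_w$. Since $s\le t$, \eqref{e:plane} shows that $F\cap B(y,s)$ lies within $2t'\le\tau s$ of $P$. As $(y,s)$ is a hole, some point of $P\cap B(y,s)$ is at distance more than $\tau s=10t'$ from $F$. Therefore $P_w\cap B(y,2s)$ contains a $d$-dimensional disc of radius $t'$ whose distance from $F$ is at least $t'$. For $z$ in this disc we have $|z-\pi_ww|\le|z-w|\le|y-w|+2s$. Since $s=10^5\kappa t$ and $|\varphi-\psi|\le C\kappa$, it follows that
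\[
\psi_t(z-\pi_ww)\ge\varphi_t(y-w)-C\kappa t^{-d}.
\]
By \eqref{e:cover} and \eqref{e:local}, the mass discarded in $B(y,2s)$ is at least
\[
c(t')^d\int_{B(y,t)}\big(\varphi_t(y-w)-C\kappa t^{-d}\big)\,d\lambda(w)\ge c(t')^d\big(\tfrac12-C\kappa\big).
\]
Fix $\kappa$ so that $C\kappa\le1/4$. The balls $B(y,2s)$ with $(y,s)\in\mathcal G_j$ have bounded overlap, and \eqref{e:drop} follows.
\end{proof}

\begin{lemma}\label{l:cross}
Let $F$ be finite, let $(x,t)\in F\times\Rad$, and let $\nu$ be a unit vector with $|(p-x)\cdot\nu|\le\tau t$ for $p\in F\cap B(x,t)$. Let $T\ge t$, and let $\gamma\subset B(x,T)\setminus F$ be a curve from a point of $B^+$ to a point of $B^-$. Then $F$ has a hole $(y,s)$ such that $s\le10^4T$ and $B(y,s)$ meets $\gamma$.
\end{lemma}

\begin{proof}
Take $s_*\in\Rad\cap[10^3T,10^4T)$. Let $\mathcal V$ be the set of pairs $(y,s)\in F\times\Rad$ such that $|y-x|<s_*/4$, $s\le s_*$, and $B(y,s)$ meets $\gamma$. Suppose that each pair in $\mathcal V$ has a normal $\nu(y,s)$. We orient these normals coherently and deduce that $\gamma$ stays on one side of $F$.

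Call $(y,s),(y',s')\in\mathcal V$ adjacent if $s'\in\{s,s/10\}$ and $|y-y'|\le s/2$. In this case \eqref{e:angle}, applied at $(y',s')$ with $u=s'/2$ and $h=2\tau s$, shows that up to the choice of a sign
\begin{equation}\label{e:coh}
|\nu(y,s)-\nu(y',s')|\le126\tau .
\end{equation}
Fix $\nu(x,s_*)$. Choose the sign of each $\nu(y,s_*)$ so that it is within $126\tau$ of $\nu(x,s_*)$. Then, going down in scale, choose $\nu(y,s/10)$ within $126\tau$ of $\nu(y,s)$ whenever $(y,s/10)\in\mathcal V$. With these signs \eqref{e:coh} holds for all adjacent pairs. For $s'=s$ this follows by downward induction: comparison through $(y,10s)$ and $(y',10s)$, or through $(x,s_*)$ if $s=s_*$, bounds the left side by $378\tau$, which excludes the wrong sign. For $s'=s/10$, compare through $(y',s)$.

Say that $(y,s)\in F\times\Rad$ \emph{views} $z\in\gamma$ if $4|z-y|<s<100\dist(z,F)$. Every $z\in\gamma$ is viewed by some pair, and all such pairs belong to $\mathcal V$. For such a pair,
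\[
|(z-y)\cdot\nu(y,s)|\ge\dist(z,F)-\tau s\ge99\tau s .
\]
If $(y',s')$ also views $z$ and $s'\le s$, then the two pairs are adjacent, and
\[
|(z-y)\cdot\nu(y,s)-(z-y')\cdot\nu(y',s')|\le\tau s+126\tau|z-y'|\le33\tau s .
\]
Thus the sign of $(z-y)\cdot\nu(y,s)$ depends only on $z$. Viewing is an open condition on $z$, so this sign is constant along $\gamma$.

The endpoints of $\gamma$ are at distance at least $t/3$ from $F$, so $(x,10t)$ views both. By \eqref{e:angle}, $\nu(x,10t)$ is within $33\tau$ of $\nu$ or $-\nu$. Hence the endpoints have opposite signs, a contradiction.
\end{proof}

\begin{lemma}\label{l:nonwall}
Let $\Omega$ have $M$-corkscrews, and let $R\in\Rad$ with $R<\diam E$. Let $F\subset E$ be finite and tame with $\diam F\le3R$, and let $r_x\in\Rad\cap(0,R]$ satisfy \eqref{e:sep}. Assume that
\begin{equation}\label{e:flatE}
\beta_E(x,t)\le\tau/3\quad\text{for }x\in F,\ t\in\Rad\cap[r_x,R].
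\end{equation}
If $\mathcal P$ is a separated family of such pairs $(x,t)$, none of which is a wall, then $\sum_{(x,t)\in\mathcal P}t^d\le C\Lambda R^d$.
\end{lemma}

\begin{proof}
We first show that for each $(x,t)\in\mathcal P$ there is a hole $(y,s)$ of $F$ with
\begin{equation}\label{e:assign}
|x-y|+t\le CMs,\qquad|x-y|+s\le CLt .
\end{equation}
For every pair as in \eqref{e:flatE} there is a unit vector $\nu$ such that $|(p-x)\cdot\nu|\le\tau t$ on $E\cap B(x,t)$. The two \emph{caps} $\{p\in B(x,t):\pm(p-x)\cdot\nu>\tau t\}$ are connected and miss $E$. So each is either contained in $\Omega$ or disjoint from it.

\emph{Case (i): one cap of $B(x,t)$ lies in $\Omega$.} We may assume that $B^+\subset\Omega$. Since $(x,t)$ is not a wall, an $(M,L)$-curve $\gamma$ joins $B^+$ to $B^-$, and $\gamma\subset B(x,2Lt)$. Lemma~\ref{l:cross} gives a hole $(y,s)$ with $s\le CLt$ and a point $z\in\gamma\cap B(y,s)$. Then $\delta(z)<s$, so one endpoint $X$ of $\gamma$ satisfies $|X-z|\le Ms$. Hence $t/3\le\delta(X)\le(M+1)s$ and $|x-y|\le t+Ms+s$. Also $|x-y|\le2Lt+s$. This gives \eqref{e:assign}.

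\emph{Case (ii): both caps of $B(x,t)$ miss $\Omega$.} Call a ball of radius $u$ \emph{thin} if its intersection with $\Omega$ lies within $\tau u$ of a hyperplane through its center. Thus $B(x,t)$ is thin. Suppose that a thin ball of radius $u$ contains $B(y,u/10)$, where $(y,u/10)$ is as in \eqref{e:flatE}. Each cap of the smaller ball contains a ball of radius $u/30$, hence a point outside $\Omega$, and so it misses $\Omega$. Therefore the smaller ball is thin too.

Take $z\in\Omega\cap B(x,t/100)$ with $\delta(z)\ge t/(800M)$. Let $y\in F$ be nearest to $z$, and take $s\in\Rad$ with $2|z-y|<s\le20|z-y|$. Then $t/(400M)\le s\le t/10$ and $|x-y|\le t/50$, so \eqref{e:assign} holds. Suppose that $(y,s)$ has a normal $\nu_1$. Then $B(y,s)$ contains a second point of $F$. By \eqref{e:sep} we get $s>r_y/3$, and so $s\ge r_y$. The preceding paragraph now shows that $B(y,t/10),B(y,t/100),\dots,B(y,s)$ are all thin. Since $F\subset\overline\Omega$, there is a unit vector $\nu'$ with $|(p-y)\cdot\nu'|\le\tau s$ both for $p=z$ and for all $p\in F\cap B(y,s)$. By \eqref{e:angle}, $|(z-y)\cdot\nu_1|\le4\tau s$, and therefore $\dist(z,F)\le5\tau s$. This contradicts $|z-y|\ge s/20$. So $(y,s)$ is a hole.

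We now count. By Lemma~\ref{l:pack}(b), each value of $t$ contributes at most $CR^d$ to the sum over $\mathcal P$. So the radii $t>R/(CL)$ contribute at most $CR^d\log L$. For the remaining pairs, the hole in \eqref{e:assign} has $s\le R$. Let $\mathcal G$ be a maximal separated family of holes with radii at most $R$. After moving $y$ by less than $s$ and increasing $C$, we may assume that the hole in \eqref{e:assign} belongs to $\mathcal G$.

Fix $(y,s)\in\mathcal G$ and $t\le CMs$. The points $x$ for which $(x,t)$ is assigned to $(y,s)$ form a $t$-separated subset of $F$ of diameter at most $C\min(Ms,Lt)$. By Lemma~\ref{l:pack}(b), all the pairs assigned to $(y,s)$ together contribute at most
\[
C\sum_{t\in\Rad,\ t\le CMs}\min(Ms,Lt)^d\le C(Ms)^d\log L=C\Lambda s^d .
\]
Summing over $\mathcal G$ with Lemma~\ref{l:pack}(a) finishes the proof.
\end{proof}

The next proof uses the tree that underlies Christ's cubes \cite{Ch90}, and a stopping time on the sum of $\beta^2$ in the manner of Bishop and Jones \cite{BJ94}.

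\begin{proof}[Proof of Theorem~\ref{t:count}]
Rescale so that $R=1$. Choose maximal $10^{-j}$-separated sets $X_j\subset E$ with $X_0\subset\dots\subset X_k$. A \emph{vertex} of level $j$ is a pair $Q=(x_Q,\ell(Q))$ with $x_Q\in X_j$ and $\ell(Q)=10^{-j}$. For $j\ge1$, its parent is a vertex of level $j-1$ whose center is nearest to $x_Q$. Write $S\preceq Q$ if $S$ is $Q$ or a descendant of $Q$. In that case $|x_S-x_Q|\le\frac{10}9\ell(Q)$. Conversely,
\begin{equation}\label{e:tree}
\ell(S)\le\ell(Q)\ \text{ and }\ |x_S-x_Q|<\ell(Q)/3\quad\Longrightarrow\quad S\preceq Q .
\end{equation}
This is clear for equal levels. Otherwise, the ancestor of $S$ one level below $Q$ has its center within $(\frac13+\frac19)\ell(Q)<\frac12\ell(Q)$ of $x_Q$, so its parent is $Q$.

Put $\beta(Q)=\beta_E(x_Q,100\ell(Q))$. This is at most $10$ times the value at the parent of $Q$. For $S\preceq Q_0$ let
\[
J(S,Q_0)=\sum_{S\prec Q\preceq Q_0}\beta(Q)^2,\qquad N(S,Q_0)=\#\{Q:S\prec Q\preceq Q_0,\ Q\text{ is not a wall}\}.
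\]
We claim that, for some $a=a(n)$, $C_2=C_2(n)$ and some positive integer $m\le C\Lambda$, every vertex $Q_0$ satisfies
\begin{equation}\label{e:Z}
Z(Q_0):=\sum_{Q\preceq Q_0,\ \ell(Q)=r}r^d\exp\Big(\frac{N(Q,Q_0)}m-aJ(Q,Q_0)\Big)\le C_2\,\ell(Q_0)^d .
\end{equation}

This is trivial at level $k$. Let $Q_0$ have level less than $k$, and let $\eta_1=\eta_1(n)$ be small. Along each descending path from $Q_0$, stop at the first vertex $S$ for which
\[
\text{(I) } J(S,Q_0)>\eta_1,\qquad\text{or (II) } N(S,Q_0)=m,\qquad\text{or (III) }\ell(S)=r .
\]
The type of $S$ is the first of these conditions that holds. We show that the family $\mathcal S$ of stopping vertices satisfies
\begin{equation}\label{e:stop}
\sum_{S\in\mathcal S}\ell(S)^d\le C_1\ell(Q_0)^d,\qquad\sum_{S\text{ of type II}}\ell(S)^d\le\tfrac1{10}\ell(Q_0)^d,
\end{equation}
with $C_1=C_1(n)\ge1$. If $\beta(Q_0)^2>\eta_1$, then $\mathcal S$ consists of the children of $Q_0$, all of type I, and \eqref{e:stop} is clear.

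Otherwise, the comparison between a vertex and its parent gives $J(S,Q_0)\le101\eta_1$ for all $S\in\mathcal S$. Let $F=\{x_S:S\in\mathcal S\}$ and $r_{x_S}=\ell(S)$. Then $\diam F\le3\ell(Q_0)$, and \eqref{e:sep} follows from \eqref{e:tree}. If $S\prec Q\preceq Q_0$ and $\ell(Q)/10\le s\le10\ell(Q)$, then $\beta_E(x_S,s)\le1000\beta(Q)$. Hence
\[
\sum_{s\in\Rad,\ r_x\le s\le10\ell(Q_0)}\beta_E(x,s)^2\le C\eta_1\quad(x\in F).
\]
For smaller $s\in\Rad$ we have $\beta_F(x,s)=0$, and for $s\ge10\ell(Q_0)$ the product $s\beta_F(x,s)$ is constant. So, if $\eta_1$ is small, $F$ is tame and \eqref{e:flatE} holds with $\ell(Q_0)$ in place of $R$. Lemma~\ref{l:pack}(b), applied to subsets of $F$, now gives
\[
\sum_{S\in\mathcal S,\ S\preceq Q}\ell(S)^d\le C_1\ell(Q)^d\quad\text{for every }Q\preceq Q_0 .
\]
This includes the first bound in \eqref{e:stop}.

Let $\mathcal P$ consist of the vertices $Q\preceq Q_0$ that lie strictly above a stopping vertex and are not walls. For each of them, the descending path with constant center $x_Q$ reaches $\mathcal S$. So $x_Q\in F$ and $r_{x_Q}\le\ell(Q)$. By Lemma~\ref{l:nonwall},
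\[
m\sum_{S\text{ of type II}}\ell(S)^d\le\sum_{Q\in\mathcal P}\ \sum_{S\in\mathcal S,\ S\preceq Q}\ell(S)^d\le C_1\sum_{Q\in\mathcal P}\ell(Q)^d\le C\Lambda\,\ell(Q_0)^d .
\]
Taking $m=\lceil10C\Lambda\rceil$ proves \eqref{e:stop}.

Choose $a$ with $C_1e^{-a\eta_1}\le1/10$, and let $C_2=10C_1$. Assume \eqref{e:Z} for all proper descendants of $Q_0$. Since $N$ and $J$ are additive along paths and $N(S,Q_0)\le m$ on $\mathcal S$, summing over the three types gives
\[
Z(Q_0)\le e\sum_{S\in\mathcal S}e^{-aJ(S,Q_0)}Z(S)\le e\Big(\frac{C_2}{10}+\frac{C_2}{10}+C_1\Big)\ell(Q_0)^d\le C_2\,\ell(Q_0)^d .
\]
This proves \eqref{e:Z} by induction.

Finally, assign to each $x\in Y$ a vertex $Q$ of level $k$ with $|x-x_Q|<r$, and let $Q_0$ be its ancestor of level $0$. Each $Q$ is used at most $C$ times, and at most $C$ vertices $Q_0$ occur. Every proper ancestor $Q'$ of $Q$ has $|x-x_{Q'}|\le2\ell(Q')$. Hence $N(x)\le N(Q,Q_0)$, and $\beta(Q')\le4\beta_E(x,u)$ for $200\ell(Q')\le u\le400\ell(Q')$. Since $\beta_E\le1$, we get
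\[
J(Q,Q_0)\le C+C\int_r^1\beta_E(x,u)^2\frac{du}u .
\]
The theorem now follows from \eqref{e:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The implication (c)$\Rightarrow$(d) follows from the theorem of David and Semmes, and (d)$\Rightarrow$(a) follows from $\beta_E\le b\beta_E$. If (a) holds and $K$ is large, Chebyshev's inequality gives $\int_0^R\chi_{\{\beta_E>\eps\}}(x,t)\frac{dt}t\le K$ on at least half of $E\cap B(x_0,R)$ in measure. Since $\beta_E^2\le\eps^2+\chi_{\{\beta_E>\eps\}}$, (b) follows.

Assume (b). Fix $x_0\in E$ and $0<R<\diam E$, and let $r=10^{-k}R$. Suppose that there is no wall $(y,t)$ with $|y-x_0|\le3R$ and $r\le t\le R$. Then $N(x)=k$ on $E\cap B(x_0,R)$. Let $Y$ be a maximal $r$-separated subset of the set in \eqref{e:mean}. By Theorem~\ref{t:count},
\[
\frac{R^d}K\le Ar^d\,\#Y\le CAR^d\exp\Big(CK+C\eps^2k-\frac{ck}\Lambda\Big).
\]
Choose $c_0$ so that $Cc_0^2\le c/2$. Then this inequality fails for $k=\lceil C'\Lambda(K+\log A)\rceil$, with $C'=C'(n)$ large. So, for this fixed $k$, there is always a wall $(y,t)$ with $B(y,t)\subset B(x_0,4R)$ and $t\ge10^{-k}R$.

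Let $\nu$ and $B^\pm$ belong to this wall. A segment from $B^+$ to $B^-$ that missed $E$ would lie in $\Omega$, and its endpoints would be joined by an $(M,L)$-curve. So every such segment meets $E$. If $p\in B(y,t/20)$ and $e$ is a unit vector with $|e-\nu|<1/10$, then $p\pm te/2\in B^\pm$. Hence $\pi_{e^\perp}(E\cap B(y,t))$ contains a disc of radius $t/20$. This proves \eqref{e:pbp}, and Orponen's theorem gives (c).

If $\Omega$ is $(M,L)$-uniform, then at a wall the open ball $B^-$ contains no point of $\Omega$. It is therefore an exterior corkscrew ball for $B(x_0,4R)$.
\end{proof}

\begin{remark}
Theorem~\ref{t:count} also gives a dimension bound for an $(M,L)$-uniform domain with arbitrary boundary. Consider the points $x\in E$ at which $\R^n\setminus\overline\Omega$ has Lebesgue density zero and
\[
\liminf_{r\to0}\frac1{\log(1/r)}\int_r^1\beta_E(x,t)^2\frac{dt}t<\eps^2 .
\]
They form a set of Hausdorff dimension at most $n-1-c/\Lambda+C\eps^2$. To see this, fix $B(x_0,R)$. For small $t$ there is no wall $(y,t)$ with $|y-x|\le2t$, because it would give an exterior ball of radius $t/10$. So for infinitely many $k$ we have both $N(x)\ge k/2$ and $\int_r^R\beta_E(x,t)^2\frac{dt}t\le3\eps^2k$, where $r=10^{-k}R$. For each $k$, the points of $E\cap B(x_0,R)$ with these two properties are covered by $C(R/r)^{d-c/\Lambda+C\eps^2}$ balls of radius $r$. Summing over large $k$ gives the bound.
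\end{remark}

\section{Counterexamples above the threshold and in John domains}

We prove Theorem~\ref{t:sharp}. Both examples are subsets of a flat snowflake. The use of a von Koch type curve to separate the WGL from rectifiability is due to David and Semmes \cite[Section 20]{DS91}, and example (ii) is a variant of theirs. The selection of a regular subset in (i) follows a standard scheme; compare \cite{MS09}.

\medskip
\noindent\textbf{The snowflake.} Let $\theta_1\ge\theta_2\ge\dots>0$, where $\theta_1$ is below a small absolute constant. Put $\ell_0=1$ and $\ell_k=\ell_{k-1}/(2+2\cos\theta_k)$. We define polygonal maps $g_k:\R\to\R^2$ that send each $4$-adic interval of length $4^{-k}$ affinely onto an edge of length $\ell_k$. Start with $g_0(u)=(u,0)$. To obtain $g_k$, replace each edge of $g_{k-1}$ by a path of four edges with the same endpoints, making angles $0,\theta_k,-\theta_k,0$ with it.

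At a vertex created at step $j$ the polygon turns by at most $2\theta_j$, and this angle never changes afterwards. The maps $g_k$ converge to a map $g$, with $|g-g_k|\le C\theta_{k+1}\ell_k$. Any five consecutive edges of $g_k$ point in nearly the same direction. So, for $k\ge1$,
\begin{equation}\label{e:koch}
\ell_k/2\le|g(u)-g(v)|\le5\ell_k\quad\text{if }4^{-k}\le|u-v|\le4^{1-k}.
\end{equation}
For $|u-v|\ge1$, the distance $|g(u)-g(v)|$ is within a factor $2$ of $|u-v|$.

Let $\Gamma=g(\R)$ and $\Sigma=\Gamma\times\R^{n-2}$. If $\ell_{k+1}<t\le\ell_k$, then \eqref{e:koch} shows that $\Gamma\cap B(g(u),t)\subset g(I)$, where $I=[u-C4^{-k},u+C4^{-k}]$. For $x\in\{g(u)\}\times\R^{n-2}$ we therefore have
\begin{equation}\label{e:kochflat}
\beta_\Sigma(x,t)\le C\big(\theta_{k+1}+\text{the largest turning angle of $g_k$ on $I$}\big)\le C\theta_1 .
\end{equation}
The bound $C\theta_1$ also holds for $t>1$, because $|g-g_0|\le C\theta_1$.

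\begin{lemma}\label{l:unif}
Let $E\subset\Sigma$ be compact, $M_0\ge1$ and $1\le L_0\le\infty$. Suppose that for all $p\in\Sigma$ and $u>0$ there are a finite $s\in[u,L_0u]$ and a point $h\in\Sigma$ with $|h-p|\le s$ and $\delta(h)\ge s/M_0$. Then $\R^n\setminus E$ is $(CM_0,CL_0)$-uniform.
\end{lemma}

\begin{proof}
By \eqref{e:koch}, $|g(u)-g(v)|\le C|g(u)-g(w)|$ whenever $v$ lies between $u$ and $w$. This is Ahlfors' three point condition. It implies that $\Gamma\cup\{\infty\}$ is a quasicircle \cite{Ah63}, and hence that both components of $\R^2\setminus\Gamma$ are uniform \cite{MS79}, with constants depending only on $C$.

If $U$ is one of these components, then $U\times\R^{n-2}$ is also $(C,C)$-uniform. Indeed, take two of its points $(X,X')$ and $(Y,Y')$, at distance $u$. Following a uniform curve from $X$ to a distant point of $U$, we find $W\in U$ with $|W-X|\le Cu$ and $\dist(W,\Gamma)\ge u$. Go from $(X,X')$ to $(W,X')$ along a uniform curve of $U$, then straight to $(W,Y')$, and then along a uniform curve to $(Y,Y')$. The total length is at most $Cu$. At a point $z$ of the first piece, $\dist(z,\Sigma)$ is at least both $c\min\{l(X,z),l(z,W)\}$ and $u-l(z,W)$. So it is at least $c\,l(X,z)$. The last piece is symmetric, and on the middle piece the distance is at least $u$.

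By the Arzel\`a--Ascoli theorem, any two points $X,Y$ in the closure of one side of $\Sigma$ are joined by a curve of length at most $C|X-Y|$ on which $\dist(z,\Sigma)\ge c\min\{l(X,z),l(z,Y)\}$. Since $E\subset\Sigma$, this settles all such pairs in $\R^n\setminus E$.

If $X$ and $Y$ lie on opposite sides, apply the hypothesis with $p\in[X,Y]\cap\Sigma$ and $u=|X-Y|$. Join $X$ to $h$, and $h$ to $Y$, by curves as above. The total length is at most $Cs\le CL_0|X-Y|$. On the first curve, $\delta(z)$ is at least both $c\min\{l(X,z),l(z,h)\}$ and $s/M_0-l(z,h)$. Hence $\delta(z)\ge c\,l(X,z)/M_0$. The second curve is symmetric.
\end{proof}

Two observations will be used in both examples.

First, if $s\ge2\diam E$, then for every $p\in\Sigma$ there is $h\in\Sigma$ with $|h-p|\le s$ and $\delta(h)\ge s/4$. Either $p$ itself or a point of $\Sigma$ at distance $s$ from $p$ will do.

Second, an ADR set $E$ fails the BWGL if the following holds for arbitrarily small $\rho>0$:
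\begin{equation}\label{e:split}
\begin{gathered}
\text{$E$ splits into pieces at mutual distance at least $\rho/2$,}\\
\text{whose projections onto $\R^2\times\{0\}$ have diameter at most $5\rho$.}
\end{gathered}
\end{equation}
Indeed, suppose that $b\beta_E(x,t)<10^{-3}$ for some $x\in E$ and $t\in[20\rho,40\rho]$. The approximating hyperplane then contains a segment of length $10\rho$, parallel to $\R^2\times\{0\}$, that stays within $\rho/25$ of $E$. By connectedness it stays within $\rho/25$ of a single piece, which is impossible. So $b\beta_E\ge10^{-3}$ on $E\times[20\rho,40\rho]$ for arbitrarily small $\rho$, and the Carleson integral diverges.

\begin{proof}[Proof of Theorem~\ref{t:sharp}(i)]
Let $M_0=M/C$ and $L_0=L/C$, with $C$ from Lemma~\ref{l:unif}. If $C_0$ is large, then $M_0$ and $L_0$ are as large as we wish, and $M_0^d\log L_0\ge c\Lambda$. Take all the angles equal to a number $\theta$, chosen below. By \eqref{e:koch}, the image $\mu$ of Lebesgue measure under $g\times\mathrm{id}$ satisfies
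\[
ct^D\le\mu(B(x,t))\le Ct^D\quad(x\in\Sigma,\ t\le1),\qquad D=n-2+\frac{\log4}{\log(2+2\cos\theta)} .
\]
These constants do not depend on $\theta$, and $d+c\theta^2\le D\le n$.

For $j\ge0$ put $s_j=L_0^{-j}$ and $\rho_j=s_j/M_0$, and let $H_j$ be a maximal $s_j$-separated subset of $\Sigma$. We construct $E$ so that it misses all the balls $B(h,\rho_j)$, $h\in H_j$. Let $a,a'$ be small dimensional constants, and put
\[
b=\big\lceil\exp(a'M_0^d\log L_0)\big\rceil .
\]
We take $M_0$ so large that $aM_0>4$ and $b\ge M_0$. Call $x\in\Sigma$ \emph{$r$-free} if $\dist(x,H_j)\ge\rho_j+r$ for all $j$ with $\rho_j\ge ar$. Every point of $\Sigma$ is $\frac14$-free, because the condition is then empty.

Let $x$ be $R$-free with $R\le1/4$, and put $r=R/b$. Suppose that $y\in\Sigma\cap B(x,R/2)$ is not $r$-free. Then $y\in B(h,\rho_j+r)$ for some $j$ with $\rho_j\ge ar$ and some $h\in H_j$. Since $x$ is $R$-free, we must have $\rho_j<aR$, and so $h\in B(x,R)$. We bound the total measure of these balls.
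\begin{itemize}
\item If $s_j>R$, there are at most $C$ such points $h$, and $r\le\rho_j$. All these $j$ together contribute at most $C\sum_{\rho_j<aR}\rho_j^D\le CaR^D$.
\item If $s_j\le R$, there are at most $C(R/s_j)^D$ such points, and $\rho_j+r\le2\rho_j/a$. So each such $j$ contributes at most $Ca^{-n}M_0^{-d}R^D$. Since $s_j\ge aM_0r\ge r$, the number of such $j$ is at most $1+\log b/\log L_0\le2+a'M_0^d$.
\end{itemize}
The total is at most $C\big(a+a^{-n}(a'+2M_0^{-d})\big)R^D$. Choose $a$ small, then $a'$ small, and then $C_0$ large, so that this is less than half of $\mu(B(x,R/2))$. A maximal $20r$-separated set of $r$-free points in $B(x,R/2)$ then has at least $cb^D$ elements. Now put $\theta=C'/\sqrt{\log b}$, with $C'=C'(n)$ so large that $cb^D\ge b^d$. Then $\theta\le C\Lambda^{-1/2}$, and this is small enough for the snowflake construction if $C_0$ is large. Select exactly $b^d$ of these points as the children of $x$.

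Start from one $\frac14$-free point and iterate. With $r_k=b^{-k}/4$, generation $k$ consists of $b^{kd}$ points which are $r_k$-free and $20r_k$-separated. The closed ball of radius $r_k$ about each of them contains the corresponding balls of its children. Let $E\subset\Sigma$ be the resulting Cantor set. The measure that gives mass $b^{-kd}=(4r_k)^d$ to each ball of generation $k$ is $d$-regular, so $E$ is ADR. Condition \eqref{e:split} holds with $\rho=r_k$, so the BWGL fails. By \eqref{e:kochflat}, $\beta_E\le C\theta\le C\Lambda^{-1/2}$.

It remains to check the hypothesis of Lemma~\ref{l:unif}. Freeness for large $k$ gives $\delta(h)\ge\rho_j$ for all $h\in H_j$. If $u\le1$, take $s=s_j\in[u,L_0u]$ and a point $h\in H_j$ nearest to $p$. If $u>1$, use the first observation above with $s=u$, noting that $\diam E\le1/2$. Hence $\R^n\setminus E$ is $(M,L)$-uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(ii)]
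Take $\theta_k=\theta_1/\sqrt k$. We construct a Cantor set $\mathcal K\subset[0,1]$ by keeping $n_k$ closed $4$-adic intervals at step $k$, starting with $n_0=1$. If $n_{k-1}\ell_{k-1}\le2$, keep all four quarters of each interval. Otherwise keep only the two outer quarters. Since
\[
1+\theta_k^2/4\le4\ell_k/\ell_{k-1}\le4/3,
\]
we have $1\le n_k\ell_k\le3$ for all $k$. Since $\sum\theta_k^2=\infty$, the second alternative occurs infinitely often.

Give each kept interval of step $k$ mass $1/n_k$. By \eqref{e:koch}, the image of this measure is $1$-regular on $g(\mathcal K)$. So $E=g(\mathcal K)\times[0,1]^{n-2}$ is ADR. Whenever the second alternative occurs at step $k$, \eqref{e:koch} gives \eqref{e:split} with $\rho=\ell_k$. Hence the BWGL fails.

Given $\eps>0$, take $j$ large. By \eqref{e:kochflat}, $\beta_E(x,t)\le\eps$ unless $t>\ell_j$ or $x$ lies within $Ct$ of $V\times\R^{n-2}$, where $V$ is a finite set of vertices of $g_j$. The first exception is a Carleson set because $E$ is bounded. For fixed $t<R$, the points of the second kind in a ball of radius $R$ have measure at most $C(\#V)\,tR^{n-2}$. So these pairs also form a Carleson set, and the WGL holds.

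Finally, Lemma~\ref{l:unif} applies with $M_0=4$, $L_0=\infty$ and $s=\max(u,2\diam E)$. Thus $\R^n\setminus E$ is a John domain with a dimensional constant.
\end{proof}

\begin{thebibliography}{AHMNT17}

\bibitem[Ah63]{Ah63} L. Ahlfors, \emph{Quasiconformal reflections}, Acta Math. 109 (1963).

\bibitem[ABHM17]{ABHM17} M. Akman, M. Badger, S. Hofmann and J. M. Martell, \emph{Rectifiability and elliptic measures on 1-sided NTA domains with Ahlfors--David regular boundaries}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[AHMNT17]{AHMNT17} J. Azzam, S. Hofmann, J. M. Martell, K. Nystr\"om and T. Toro, \emph{A new characterization of chord-arc domains}, J. Eur. Math. Soc. 19 (2017).

\bibitem[AS18]{AS18} J. Azzam and R. Schul, \emph{An analyst's traveling salesman theorem for sets of dimension larger than one}, Math. Ann. 370 (2018).

\bibitem[BJ94]{BJ94} C. Bishop and P. Jones, \emph{Harmonic measure, $L^2$ estimates and the Schwarzian derivative}, J. Anal. Math. 62 (1994).

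\bibitem[Ch90]{Ch90} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990).

\bibitem[DM22]{DM22} G. David and S. Mayboroda, \emph{Approximation of Green functions and domains with uniformly rectifiable boundaries of all dimensions}, Adv. Math. 410 (2022).

\bibitem[DS91]{DS91} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$}, Ast\'erisque 193 (1991).

\bibitem[DS93]{DS93} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.

\bibitem[DS93b]{DS93b} G. David and S. Semmes, \emph{Quantitative rectifiability and Lipschitz mappings}, Trans. Amer. Math. Soc. 337 (1993).

\bibitem[DT12]{DT12} G. David and T. Toro, \emph{Reifenberg parameterizations for sets with holes}, Mem. Amer. Math. Soc. 215 (2012).

\bibitem[GJM12]{GJM12} J. Graczyk, P. Jones and N. Mihalache, \emph{Metric properties of mean wiggly continua}, arXiv:1203.6501.

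\bibitem[Hy20]{Hy20} M. Hyde, \emph{A $d$-dimensional analyst's travelling salesman theorem for general sets in $\R^n$}, arXiv:2006.16677.

\bibitem[KR97]{KR97} P. Koskela and S. Rohde, \emph{Hausdorff dimension and mean porosity}, Math. Ann. 309 (1997).

\bibitem[MS79]{MS79} O. Martio and J. Sarvas, \emph{Injectivity theorems in plane and space}, Ann. Acad. Sci. Fenn. Ser. A I Math. 4 (1979).

\bibitem[MS09]{MS09} P. Mattila and P. Saaranen, \emph{Ahlfors--David regular sets and bilipschitz maps}, Ann. Acad. Sci. Fenn. Math. 34 (2009).

\bibitem[MV90]{MV90} P. Mattila and M. Vuorinen, \emph{Linear approximation property, Minkowski dimension, and quasiconformal spheres}, J. London Math. Soc. (2) 42 (1990).

\bibitem[NV17]{NV17} A. Naber and D. Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. (2) 185 (2017).

\bibitem[Or21]{Or21} T. Orponen, \emph{Plenty of big projections imply big pieces of Lipschitz graphs}, Invent. Math. 226 (2021).

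\bibitem[Pa26]{Pa26} A. Pathak, \emph{Weak geometric lemma for ADR boundary of a uniform domain implies uniform rectifiability}, arXiv:2607.27114.

\end{thebibliography}

\end{document}
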